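# Universal aging in glasses with long-range interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many glasses that have been perturbed for a time $t_w$ relax as $\log(1+t_w/t)$. This law has been explained by assuming independent modes with a $1/\lambda$ distribution of rates, or by a mean-field reduction to such modes. We prove it for the exact master equation of interacting two-level systems with broadly distributed barriers, in linear response and on average over the barriers. The couplings may be frustrated and need not be absolutely summable. The main requirement is that the spins able to move would have a spectral gap, in any field, if their barriers were equal. The error is bounded uniformly in the system size, and the amplitude is the derivative of a static susceptibility. The result covers unscreened dipolar glasses in three dimensions above an explicit temperature, and the Sherrington–Kirkpatrick model at every temperature within a temperature-dependent window of times.

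---

A glass remembers how long it has been disturbed. In electron glasses [1] and amorphous dielectrics [2], the signal measured a time $t$ after a perturbation of duration $t_w$ is removed depends only on $t_w/t$. Amir, Oreg and Imry [3] showed that the data follow $\log(1+t_w/t)$. They derived this form from a linearized mean-field equation with rate distribution $P(\lambda)\sim1/\lambda$ [4], taking the weights of the modes to be statistically independent of their rates. They also proposed that it holds for a general master equation with a wide distribution of barriers.

Later work extended the comparison to other materials, assuming independent modes [5], and treated dipolar two-level systems in the mean-field approximation [6]. For independent elements the mechanism is the classical one behind $1/f$ noise [7]. With interactions, however, $N$ elements have $2^N$ modes, and neither their rates nor their weights are known. Long-range forces add a further difficulty. Each element is coupled to arbitrarily many others that relax on the same time scale, and for dipolar forces the absolute values of these couplings have a divergent sum.

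In this paper we derive the law from the many-body dynamics, with no mean-field approximation and no assumption on the modes. We divide the elements into fast, marginal and slow ones, in the spirit of Ref. [8], and show by two matching variational bounds that the marginal ones contribute additively. Dilute expansions controlled by square sums are known for random conductors [9]. Here they are needed in the space of many-body states.

*The Model*.– Consider spins $\sigma_i=\pm1$, $i=1,\dots,N$, with equilibrium distribution
$$\pi(\sigma)\propto\exp\left(\tfrac12\,\sigma\cdot J\sigma+h\cdot\sigma\right).$$
The matrix $J$ is symmetric with zero diagonal, the fields $h_i$ are arbitrary, and both are in units of the temperature $T$. Let $H_i=h_i+(J\sigma)_i$ and $m_i=\tanh H_i$. Spin $i$ flips at the rate $w_i\gamma_i(1-\sigma_im_i)/2$. Here $\gamma_i=\gamma(H_i)$, where $1\le\gamma\le K$ and $\gamma$ has Lipschitz constant at most $K$. Heat-bath and Metropolis rates are both of this form.

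We write $\langle\cdot\rangle$ and $\|\cdot\|$ for the mean and the $L^2$ norm under $\pi$, and $\nabla_ig=(g|_{\sigma_i=1}-g|_{\sigma_i=-1})/2$. Observables evolve by $e^{-tA}$, where
$$A=\sum_iw_iA_i,\qquad A_ig=\gamma_i(\sigma_i-m_i)\nabla_ig .$$
Each $A_i$ is self-adjoint and nonnegative. For a set $F$ of spins, $P_F$ denotes the thermal average over $F$ with the other spins held fixed. It is an orthogonal projection.

The barriers enter through the $w_i$. For $i$ in a set $V$ of active spins, $w_i=e^{-\Gamma u_i}$. The $u_i$ are independent, with a positive Lipschitz density $\rho$ on $[0,1]$ and distribution function $R$. The remaining spins, if any, have arbitrary fixed rates $w_i\le e^{-\Gamma}$. Thus $\Gamma$ is the width of the barrier distribution in units of $T$. We write $\mathbb E$ for the average over the $u_i$.

We make two assumptions, neither of which involves the barriers.

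(i) The operator norm of $J$ is at most $K$.

(ii) In every external field, the Ising model on $V$ with couplings $(J_{ij})_{i,j\in V}$ satisfies, for all functions $g$,
$$\operatorname{Var}g\le K\sum_{i\in V}\big\langle(1-m_i^2)(\nabla_ig)^2\big\rangle .\tag{1}$$

Assumption (ii) says that the active spins would relax with a gap of at least $1/K$ if they all had heat-bath rate one. Sending some fields to infinity shows that (1) also holds on every $F\subset V$, whatever the spins outside $F$. In particular $1-P_F\le K\sum_{i\in F}A_i$.

The aging experiment has three stages.

I. The system is in equilibrium.

II. A weak field coupled to $f=\sum_ia_i\sigma_i$, with $\sum_ia_i^2=1$, acts for a time $t_w$.

III. The field is removed, and $f$ is measured a time $t$ later.

To first order in the field, stage II changes the distribution by a term proportional to $\pi\,(1-e^{-t_wA})f$. The response per unit field is therefore
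$$S(t,t_w)=\Phi(t)-\Phi(t+t_w),\qquad \Phi(t)=\langle f\,e^{-tA}f\rangle .$$
One may also start from a metastable state in which the spins outside $V$ are held in any fixed configuration, since this only changes $h$.

Let $F$ contain each active spin independently with probability $r$, and define the static susceptibility
$$\chi(r)=\mathbb E_F\,\|(1-P_F)f\|^2 .$$
It describes a sample in which a fraction $r$ of the active spins is free and all others are pinned in an equilibrium configuration.

**Theorem.** *Assume (i) and (ii), and fix $\varepsilon>0$. For all large $\Gamma$ and all times $e^{\varepsilon\Gamma}\le t<t+t_w\le e^{(1-\varepsilon)\Gamma}$,*
$$\mathbb E\,S(t,t_w)=\frac1\Gamma\log\left(1+\frac{t_w}t\right)\big[\alpha(p)+O(\delta^{\nu})\big].\tag{2}$$
*Here $\nu>0$ is an absolute constant, and*
$$p=\frac{\log t}{\Gamma},\qquad \delta=\frac{1+\log(1+t_w/t)}{\Gamma},\qquad \alpha(p)=\rho(p)\,\chi'(R(p)).$$
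*The amplitude is Hölder continuous and obeys*
$$\sum_{i\in V}a_i^2\langle1-m_i^2\rangle\lesssim\alpha(p)\lesssim1 .\tag{3}$$

Throughout, the threshold for $\Gamma$ and the constants in $O(\cdot)$ and $\lesssim$ depend only on $K$, $\rho$ and $\varepsilon$. They do not depend on $N$, so the thermodynamic limit may be taken at fixed $\Gamma$.

*Static estimates*.– Fix $F\subset V$ and write $P=P_F$. For $i\notin F$ define
$$b_i=\nabla_iPf,\qquad \bar m_i=P_{F\cup i}\,\sigma_i,\qquad \kappa_i=\frac{P_{F\cup i}[\gamma_i(1-m_i^2)]}{1-\bar m_i^2},$$
$$d_i=(P-P_{F\cup i})f=(\sigma_i-\bar m_i)\,b_i .$$
The quantities $b_i$, $\bar m_i$ and $\kappa_i$ depend only on the spins outside $F\cup i$. For any function $y$ of those spins,
$$PA_i(y\,d_i)=\kappa_i\,y\,d_i .\tag{4}$$
Indeed, the left side is annihilated by $P_{F\cup i}$, so it is a multiple of $\sigma_i-\bar m_i$. The coefficient is found by multiplying by $\sigma_i-\bar m_i$ and averaging.

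Thus $w_i\kappa_i$ is the relaxation rate of spin $i$ when the spins of $F$ follow it instantly. Always $\kappa_i\le K$. For $i\in V$, applying (1) on $F\cup i$ to $\sigma_i$ gives $\kappa_i\ge1/K$.

Adding $i$ to $F$ increases $\|(1-P_F)f\|^2$ by $\|d_i\|^2$. Differentiating the Bernoulli weights therefore gives
$$\chi'(r)=\frac1{1-r}\,\mathbb E_F\sum_{i\in V\setminus F}\|d_i\|^2=\frac1r\,\mathbb E_F\sum_{i\in F}\|(P_{F\setminus i}-P_F)f\|^2.\tag{5}$$

**Lemma 1.** *In every configuration, with indices running outside $F$,*
$$\sum_ib_i^2+\sum_{i\ne j}(\nabla_jb_i)^2\lesssim1,$$
*and for each $i\notin F$,*
$$\sum_j\big[(\nabla_j\bar m_i)^2+(\nabla_j\log\kappa_i)^2\big]\lesssim1 .$$

*Proof.* Fix the configuration $\eta$ outside $F$. In this proof all averages are conditional on $\eta$. Reversing $\eta_j$ multiplies the distribution on $F$ by
$$L_j\propto\exp\Big(-2\eta_j\sum_{k\in F}J_{jk}\sigma_k\Big),\qquad\langle L_j\rangle=1 .$$
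By (1), the covariance matrix of the spins of $F$ is at most $K$ in every field. Hence
$$\big\langle e^{x\cdot(\sigma-\langle\sigma\rangle)}\big\rangle\le e^{K|x|^2/2}.\tag{6}$$
The rows of $J$ have length at most $K$, so every fixed moment of $L_j$ and of $1/L_j$ is bounded.

Flipping $\sigma_k$, for $k\in F$, multiplies $L_j$ by $1+e_{jk}$, where $e_{jk}=4\eta_jJ_{jk}\sigma_k+O(J_{jk}^2)$. The matrix $e$ has bounded operator norm: the first term by (i), and the remainder because its absolute row and column sums are bounded.

Put $Z_x=\sum_jx_j(L_j-1)$. Then $|\nabla Z_x|^2\lesssim\sum_jx_j^2L_j^2$, and (1) gives $\langle Z_x^2\rangle\lesssim|x|^2$. By duality, for every function $Y$,
$$\sum_j\langle(L_j-1)Y\rangle^2\lesssim\operatorname{Var}Y.\tag{7}$$
Applying (1) to $Z_x^2$ gives
$$\langle Z_x^4\rangle\lesssim\langle Z_x^2\rangle^2+\langle Z_x^2|\nabla Z_x|^2\rangle+\langle|\nabla Z_x|^4\rangle,$$
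and so $\langle Z_x^4\rangle\lesssim|x|^4$ by the Cauchy–Schwarz inequality.

Next let $W=\sum_{ij}x_{ij}(L_i-1)(L_j-1)$, for a symmetric matrix with rows $x_i$. Flipping $\sigma_k$ changes $W$ by
$$2\sum_ie_{ik}L_iZ_{x_i}+\sum_{ij}e_{ik}L_i\,x_{ij}\,L_je_{jk}.$$
The sum of the squares over $k$ is $\lesssim\sum_iL_i^2Z_{x_i}^2+\sum_{ij}x_{ij}^2L_i^2L_j^2$. Thus $\operatorname{Var}W\lesssim\sum_{ij}x_{ij}^2$.

With $\tilde f=f-\langle f\rangle$, define
$$\tau_i=\langle\tilde fL_i\rangle,\qquad c_{ij}=\langle L_iL_j\rangle-1,\qquad M_{ij}=\langle\tilde f(L_i-1)(L_j-1)\rangle .$$
Since $\operatorname{Var}f\le K$, duality and the bound on $W$ give $\sum_{ij}M_{ij}^2\lesssim1$. Equation (7) gives $\sum_i\tau_i^2\lesssim1$ and $\sum_jc_{ij}^2\lesssim1$. Jensen's inequality gives $1+c_{ij}\gtrsim1$.

Reversing $\eta_i$ changes $Pf$ by $\tau_i-2a_i\eta_i$. Reversing both $\eta_i$ and $\eta_j$ multiplies the distribution by $L_iL_j/(1+c_{ij})$. The mixed second difference of $Pf$ is therefore
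$$\frac{M_{ij}-c_{ij}(\tau_i+\tau_j)}{1+c_{ij}} .$$
This proves the first claim.

For the second, take $\eta_i=1$ and set $y_1=\langle e^{-2H_i}\rangle$ and $y_2=\langle\gamma_i/(1+e^{2H_i})\rangle$. The number $y_1$ is the ratio of the probabilities of $\sigma_i=-1$ and $\sigma_i=1$, given the spins outside $F\cup i$. It follows that
$$\bar m_i=\frac{1-y_1}{1+y_1},\qquad\kappa_i=y_2\,(1+1/y_1).$$
Both $\bar m_i$ and $\log\kappa_i$ are Lipschitz functions of $\log y_1$ and $\log y_2$.

Each of $y_1,y_2$ has the form $\langle Y\rangle$, with $\log Y$ a Lipschitz function of $H_i$. Equation (6) and Jensen's inequality give $\operatorname{Var}Y\lesssim\langle Y\rangle^2$ and $\langle L_jY\rangle\gtrsim\langle Y\rangle$. Reversing $\eta_j$, for $j\ne i$, replaces $\langle Y\rangle$ by $\langle L_jY\rangle e^{O(|J_{ij}|)}$. By (7), the resulting changes of $\log\langle Y\rangle$ have a bounded sum of squares. ∎

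The next estimate is a discrete identity of the Bochner type [10], used only as an upper bound.

**Lemma 2.** *If each $Y_i$ is independent of $\sigma_i$, then*
$$\Big\|\sum_i(\sigma_i-m_i)Y_i\Big\|^2\lesssim\sum_i\|Y_i\|^2+\sum_{ij}\|\nabla_jY_i\|^2 .$$

*Proof.* For any $Z$ we have $\langle(\sigma_i-m_i)Z\rangle=\langle(1-m_i^2)\nabla_iZ\rangle$. Put $v_i=(1-m_i^2)Y_i$. The diagonal terms of the square are $\langle v_iY_i\rangle$. For $i\ne j$, using the identity first in $i$ and then in $j$, the cross term equals
$$\big\langle(1-m_j^2)\,\nabla_jv_i\,\nabla_iY_j\big\rangle-\big\langle v_i\,(\nabla_im_j)\,(Y_j-2\sigma_i\nabla_iY_j)\big\rangle .\tag{8}$$
Here $\nabla_im_j=(1-m_j^2)[J_{ij}+O(J_{ij}^2)]$ is a matrix of bounded operator norm, and $|\nabla_jv_i|\lesssim|\nabla_jY_i|+|J_{ij}Y_i|$. The operator norm controls the sum of the terms $v_i(\nabla_im_j)Y_j$. The Cauchy–Schwarz inequality controls the others. ∎

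We can now prove (3). The upper bound follows from (5) and Lemma 1.

For the lower bound, condition on the spins outside $F$ and put
$$D=\sum_{i\in F}a_i^2\langle1-m_i^2\rangle,\qquad Z=\sum_{i\in F}a_i(\sigma_i-m_i).$$
Then $\langle Z\rangle=0$ and $\langle fZ\rangle=D$. Equation (8) with $Y_i=a_i$ gives $\langle Z^2\rangle\lesssim D$, so $\operatorname{Var}f\gtrsim D$. On the other hand, (1) gives $\operatorname{Var}\sigma_i\le K\langle1-m_i^2\rangle$, and hence
$$(\operatorname{Var}f)^2=\Big[\sum_{i\in F}a_i\operatorname{Cov}(f,\sigma_i)\Big]^2\le KD\sum_{i\in F}\frac{\operatorname{Cov}(f,\sigma_i)^2}{\operatorname{Var}\sigma_i}.$$
The last sum is therefore $\gtrsim D$. Its average over the outside spins is the second sum in (5), which proves (3).

*Fast, marginal and slow spins*.– For $s>0$ let
$$Q(s)=\Big\langle f\,\frac A{s+A}\,f\Big\rangle=\min_g\big[\|f-g\|^2+s^{-1}\langle gAg\rangle\big].\tag{9}$$
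There is also a dual bound. Suppose that $A\ge\sum_kB_k$ with $B_k\ge0$, that $\psi_k$ lies in the range of $B_k$, and that $\psi=\sum_k\psi_k$. Completing the squares in (9) gives
$$Q(s)\ge2\langle f\psi\rangle-\|\psi\|^2-s\sum_k\langle\psi_kB_k^{-1}\psi_k\rangle .\tag{10}$$

Fix $t$ in the window of the theorem and let $\Lambda=\Gamma^{1/2}$. Call a spin *fast* if $tw_i>\Lambda$, *marginal* if $1/\Lambda\le tw_i\le\Lambda$, and *slow* otherwise. From now on $F$ is the set of fast spins. It is a random subset of $V$ of density $r=R(p-\Gamma^{-1}\log\Lambda)$. All spins outside $V$ are slow.

Take $s=z/t$ with $\Gamma^{-1/4}\le z\le\Gamma^{1/4}$, and abbreviate
$$\mu=\Gamma^{-1}\log\Gamma,\qquad\Delta=\Gamma^{-5/4}\log\Gamma .$$
Given $F$, the rates of the other spins are independent. Denoting their conditional average by $\mathbb E'$, we have
$$\mathbb E'\mathbf 1_{i\ \rm marginal}\lesssim\mu,\qquad\mathbb E'\frac{w_i}s\lesssim\Gamma^{-1/4},\qquad\mathbb E'\Big[\frac{w_i}s\mathbf 1_{i\ \rm slow}\Big]\lesssim\Gamma^{-5/4}.\tag{11}$$

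For marginal spins put $\theta_i=w_i\kappa_i/(s+w_i\kappa_i)$, and for slow ones put $\theta_i=0$. Let $\varphi_i=\theta_id_i$, $\bar\theta_i=\mathbb E'\theta_i$ and $\bar\varphi_i=\bar\theta_id_i$. We claim that
$$\mathbb E\,Q(s)=\chi(r)+\mathbb E\sum_{i\in V\setminus F}\langle\bar\theta_i\,d_i^2\rangle+O(\Delta).\tag{12}$$
The sum is what the marginal spins would contribute if each were the only one.

For the upper bound, insert in (9) the function
$$g=Pf-\sum_{i\notin F}(\varphi_i-\bar\varphi_i).$$
It does not depend on the fast spins, so they contribute nothing to $\langle gAg\rangle$. Its summands are independent and centered under $\mathbb E'$, so all cross terms between them vanish on average. This gives
$$\mathbb E'\|f-g\|^2\le\|(1-P)f\|^2+\sum_i\mathbb E'\langle\theta_i^2d_i^2\rangle$$
and, for $j\notin F$,
$$\mathbb E'\Big[\frac{w_j}s\langle gA_jg\rangle\Big]\le\mathbb E'\Big\langle\frac{w_j\kappa_j}s(1-\theta_j+\bar\theta_j)^2d_j^2\Big\rangle+K\,\mathbb E'\Big[\frac{w_j}s\Big]\sum_{i\ne j}\mathbb E'\|\nabla_j\varphi_i\|^2 .$$

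For a marginal spin, $(w_j\kappa_j/s)(1-\theta_j)^2=\theta_j(1-\theta_j)$. Since $\bar\theta_j\lesssim\mu$, (11) shows that the first term on the right is $\mathbb E'\langle\theta_j(1-\theta_j)d_j^2\rangle+O(\Delta)\|d_j\|^2$.

The function $\theta_i$ is Lipschitz in $\log\kappa_i$, so
$$|\nabla_j\varphi_i|\lesssim\mathbf 1_{i\ \rm marginal}\Big[|\nabla_jb_i|+|b_i|\big(|\nabla_j\bar m_i|+|\nabla_j\log\kappa_i|\big)\Big].$$
By Lemma 1 and (11), the second terms sum over $j$ to $O(\Gamma^{-1/4}\mu)=O(\Delta)$. Adding $\theta^2+\theta(1-\theta)=\theta$ proves the upper bound in (12).

For the lower bound, take for each marginal spin
$$B_i=w_iA_i,\qquad\psi_i=A_i(\varphi_i/\kappa_i)=(\sigma_i-m_i)\,\gamma_i\theta_ib_i/\kappa_i ,$$
and set $\psi_i=0$ for slow spins. By (4), $P\psi_i=\varphi_i$ and $s\langle\psi_iB_i^{-1}\psi_i\rangle=\langle\theta_i(1-\theta_i)d_i^2\rangle$.

Apply Lemma 2 to $Y_i=\gamma_ib_i\,\mathbb E'[\theta_i/\kappa_i]$. These functions satisfy $|Y_i|\lesssim\mu|b_i|$ and
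$$|\nabla_jY_i|\lesssim\mu\Big[|\nabla_jb_i|+|b_i|\big(|\nabla_j\log\kappa_i|+|J_{ij}|\big)\Big].$$
With Lemma 1 and independence we obtain
$$\Big\|\sum_i\bar\varphi_i\Big\|\le\Big\|\sum_i\mathbb E'\psi_i\Big\|\lesssim\mu,\qquad\mathbb E'\Big\|\sum_i\psi_i\Big\|^2\lesssim\mu .\tag{13}$$

Now number the fast spins by decreasing rate, and let $F_k$ consist of the first $k$, with $F_0$ empty. Summation by parts and (1) give
$$\sum_{k\in F}w_kA_k\ge B_F\equiv K^{-1}\sum_{k\in F}w_k\,(P_{F_{k-1}}-P_{F_k}).$$
The projections in $B_F$ are mutually orthogonal and add up to $1-P$. We may therefore choose $\psi_F=(1-P)(f-\sum_i\psi_i)$. Using (13) and $\chi'\lesssim1$, its contribution to (10) satisfies
$$s\,\mathbb E\langle\psi_FB_F^{-1}\psi_F\rangle\lesssim s\int_0^{p-\Gamma^{-1}\log\Lambda}e^{\Gamma u}\,d\chi(R(u))+\frac z\Lambda\,\mu\lesssim\Delta .$$

With these choices $\psi=(1-P)f+\sum_i\varphi_i$, and
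$$\mathbb E'\big[2\langle f\psi\rangle-\|\psi\|^2\big]\ge\|(1-P)f\|^2+\sum_i\mathbb E'\langle(2\theta_i-\theta_i^2)d_i^2\rangle-\Big\|\sum_i\bar\varphi_i\Big\|^2 .$$
The last term is $O(\mu^2)$. Since $2\theta-\theta^2-\theta(1-\theta)=\theta$, (10) gives the lower bound in (12).

It remains to average over the rate of one active spin. With $y=\log(tw_i)$,
$$\bar\theta_i=\frac1{\Gamma(1-r)}\int_{-\log\Lambda}^{\log\Lambda}\frac{\rho(p-y/\Gamma)\,\kappa_ie^y}{z+\kappa_ie^y}\,dy=\frac{\rho(p)}{\Gamma(1-r)}\log\frac{\kappa_i\Lambda}z+O(\Delta).$$
The effect of the interactions on the rate, contained in $\kappa_i$, has become an additive constant. This is the origin of the universality. Equations (5) and (12) now give
$$\mathbb E\,Q(z/t)=Q_0-\frac{\rho(p)\chi'(r)}\Gamma\log z+O(\Delta),\tag{14}$$
where $Q_0=O(1)$ does not depend on $z$.

*The aging function*.– We first show that $\alpha$ is Hölder continuous. The quantity $\mathbb E[Q(1/t)-Q(2/t)]$ can be evaluated from (14) with the reference time $t$, or with any reference time between $t$ and $et$. Comparing the results shows that $\chi'\circ R$ varies by $O(\Gamma^{-1/4}\log\Gamma)$ over any interval of length $1/\Gamma$. We use $\varepsilon/2$ in place of $\varepsilon$ here to cover the whole window.

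The function $\chi$ does not depend on the rates, and the estimate holds for every large $\Gamma$, with the rates outside $V$ set to zero. Hence $\alpha$ is Hölder continuous with exponent $1/5$. In particular, $\rho(p)\chi'(r)=\alpha(p)+O(\Gamma^{-1/6})$.

Let $G(z)$ be the error term in (14). It is analytic off the negative real axis. For $\lambda\ge0$ and $|\arg s|\le7\pi/8$,
$$\left|\frac\lambda{s+\lambda}-\frac\lambda{|s|+\lambda}\right|\lesssim\frac\lambda{|s|+\lambda}-\frac\lambda{2|s|+\lambda}.$$
The spectral theorem and (14) then give $|G|\lesssim1/\Gamma$ in this sector, for $\Gamma^{-1/4}\le|z|\le\Gamma^{1/4}/2$. On the positive axis we have the stronger bound $|G|\lesssim\Delta$.

We use the two-constants theorem [11]. It states that an analytic function bounded by $M$ in a domain, and by $M'\le M$ on part of the boundary, is bounded by $M'^{\omega}M^{1-\omega}$, where $\omega$ is the harmonic measure of that part. Applied to rectangles of fixed size in the variable $\log z$, with one side on the real axis, it gives an absolute constant $0<\nu\le1/6$ such that
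$$|G(z)|\lesssim\Gamma^{-1-\nu}\qquad\text{for }|\arg z|\le\tfrac{3\pi}4,\quad1\le|z|\le\Gamma^{1/5}.\tag{15}$$
For larger $|z|$ in this sector, $|Q(z/t)|\lesssim Q(1/t)$ gives $|G|\lesssim1+\log|z|$.

Finally,
$$-t\,\Phi'(t)=\frac1{2\pi i}\int e^z\,Q(z/t)\,dz .$$
The contour comes in along $\arg z=-3\pi/4$, follows the unit circle through $z=1$, and leaves along $\arg z=3\pi/4$. A constant integrates to zero and $-\log z$ integrates to one. The part with $|z|>\Gamma^{1/5}$ is smaller than any power of $1/\Gamma$. Therefore
$$-t\,\mathbb E\,\Phi'(t)=\frac{\alpha(p)+O(\Gamma^{-\nu})}\Gamma .$$
Integrating over the logarithm of time from $t$ to $t+t_w$, and using the Hölder continuity of $\alpha$, proves (2). ∎

*Comparison to experiment*.– We analyze no new data, but two consequences can be tested without knowing the couplings.

First, for $t\ll t_w$ the signal is proportional to $\log(c\,t_w/t)$, with $c\to1$ as $\Gamma\to\infty$. In Ref. [3] the value $c=1.02$ was extracted from measurements on Mylar. Within our model this constant is unaffected by interactions, although they change the individual rates by factors of order one.

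Second, the equilibrium noise spectrum of $f$ is $-(2/\omega)\operatorname{Im}Q(i\omega)$. By (14) and (15), its average at $\omega=1/t$ is $\pi[\alpha(p)+O(\Gamma^{-\nu})]/(\Gamma\omega)$. The relation between aging and $1/f$ noise, known for independent modes [5,7], thus holds with the same coefficient in the interacting system.

*Generality of the theory*.– Eldan, Koehler and Zeitouni [12] proved that if $0\preceq J\prec1$, then (1) holds in every field with constant $(1-\|J\|)^{-1}$. Adding a multiple of the identity to $J$ does not change the distribution. Hence (ii) holds whenever the spectrum of $(J_{ij})_{i,j\in V}$ has width less than one. This gives three applications.

The first is a dipolar glass in three dimensions, with all spins active. Place Ising dipoles of moment at most $p_0$, with arbitrary axes, at arbitrary points at least $r_0$ apart. Following Griffiths [13], replace each by a uniformly polarized ball of diameter $r_0$. This leaves the mutual energies unchanged. The field energy of a polarization $\mathbf P$ lies between $0$ and $2\pi\int\mathbf P^2$, in Gaussian units, and the self-energy of a ball is one third of its own upper bound. The spectrum of the interaction matrix therefore lies in $[-8p_0^2/r_0^3,\,16p_0^2/r_0^3]$. The theorem applies for
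$$T>24\,p_0^2/r_0^3,$$
with no screening and for any size and shape of the sample.

The second is an electron glass in which each electron hops within its own pair of sites. Suppose that all sites are at least $r_0$ apart, that the pairs have bounded length, and that the charges interact by the bare Coulomb force. Spread each charge over a ball of diameter $r_0$. A hop then creates a polarization along the pair, and only a bounded number of these polarizations overlap at any point. The same energy inequality bounds the spectral width independently of $N$, so the theorem holds above a temperature independent of $N$. The static charges only contribute to $h$, which is unrestricted.

The third is the Sherrington–Kirkpatrick model, with independent Gaussian $J_{ij}$ of variance $\beta^2/N$ and independent random barriers. Here $\sum_j|J_{ij}|$ grows as $\sqrt N$, but (i) holds for every $\beta$ with probability tending to one. Let $V$ consist of the spins with barriers below a level $\Gamma T$, and let $q$ be their fraction. The spectral width of the couplings within $V$ tends to $4\beta\sqrt q$. For
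$$\beta\sqrt q<\tfrac14$$
both assumptions therefore hold with probability tending to one as $N\to\infty$. A recent result [14] establishes (1) in all fields for this model up to inverse temperature $1/2$ rather than $1/4$, which enlarges the range accordingly.

At any fixed $\beta$, including in the spin-glass phase, a small enough $q$ meets this condition. For sufficiently broad barriers, the law (2) then holds up to times $e^{(1-\varepsilon)\Gamma}$. For the magnetization, $a_i=N^{-1/2}$, in bounded fields, we have $\sum_iH_i^2=O(N)$ in every configuration. By (3) the amplitude then stays positive as $N\to\infty$. We make no claim about the collective spin-glass relaxation at later times.

The limits of the result should be stated. It concerns linear response and the average over barriers, which are taken independent of the couplings. It does not treat the conductance, or hopping among all sites. For dipolar and Coulomb forces we have verified (ii) only at temperatures above the scale of the nearest-neighbor interaction, and this does not establish the law under the conditions of Refs. [1,2]. Whether (ii) can be removed remains open.

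*Summary*.– We have derived $\log(1+t_w/t)$ aging from the exact master equation of interacting two-level systems, with an error bound that is uniform in the number of spins. The independence of the modes and the $1/\lambda$ form of their weighted spectrum are no longer assumed. A bound on the operator norm of the couplings and a spectral gap for the active spins suffice. The interactions leave the shape of the relaxation unchanged and determine its amplitude through the susceptibility of a randomly pinned sample.
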